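# Sharp bounds on the temperature and four-volume of the secondary dilepton source in heavy-ion collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Thermal dilepton spectra are commonly summarized by an effective temperature $T_{\rm eff}$ and a four-volume $N_{\rm eff}$, with the conclusion that the maximum temperature exceeds $T_{\rm eff}$. We strengthen this description in three ways.

1. For any three-dimensional flow obeying a monotonicity condition on its cooling, we prove a stronger bound, approximately $1/T_{\max}\le 1/T_{\rm eff}-1/M$, where $M$ is the upper end of the fitted mass range. The NA60 slope of $205\pm12$ MeV then requires $T_{\max}\ge 226\pm15$ MeV.
2. With no condition on flow or cooling, the spectrum in any open part of the acceptance yields lower bounds that converge to $T_{\max}$.
3. Energy-momentum conservation puts a sharp ceiling on $N_{\rm eff}$. The thermal source once fitted to the CERES sulfur data exceeds it.

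## 1 Introduction

Gallmeister, Kämpfer, Pavlenko and Gale [1] described the shapes of the CERN-SPS dilepton spectra with the $q\bar q$ annihilation rate at a single temperature, $T_{\rm eff}=160$–$170$ MeV. Reading this as an average, they inferred that the matter had been hotter still. Their treatment neglected flow, and their sulfur fits needed normalizations that they could not explain.

NA60 later measured $T_{\rm eff}=205\pm12$ MeV from an acceptance-corrected mass spectrum [2], and such slopes have become a standard thermometer [3,4]. Going from the slope to the early temperature has required a dynamical model. Churchill et al. [5] calibrated a linear relation with the mean initial temperature in hydrodynamics (see also [6]). Du [7] showed that the slope measures, to a few percent, a harmonic mean of the emission temperatures, and that the calibration changes with the cooling history. Analytic estimates exist for particular flows, both for dileptons [8] and for photons. In the photon case Paquet and Bass, and Paquet, obtained $T_{\rm eff}\approx T_{\max}/(1+5T_{\max}/2E)$ [9], the closest precedent for our first result. To our knowledge, the best statement not tied to a particular evolution has remained $T_{\max}\gtrsim T_{\rm eff}$, and it applies only to momentum-integrated spectra.

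Our aim is to replace calibrations by inequalities that hold for whole classes of evolutions. We borrow three tools: the view of a thermal spectrum as a Laplace transform [10], the theory of moments and Gauss quadrature [11], and Serre's determinant inequality for conserved positive tensors, which he also applied to relativistic gases [12]. The new elements are the cooling inequality, the extraction of flow-independent temperature moments from limited acceptance, and the sharp Lorentz-invariant form of the four-volume bound together with its application.

Section 2 states the results and section 3 applies them to published fits. Section 4 proves the results on flow and time evolution, and section 5 is a summary. The four-volume bound is proved in appendix A.

## 2 Model parametrization

We keep the rate of [1] but do not average over the source:

$$
Z(Q)\equiv\frac{dN}{d^4Q}=C\int d^4x\,\lambda(x)\exp\Big\{-\frac{u(x)\cdot Q}{T(x)}\Big\},\qquad C=\frac{5\alpha^2}{36\pi^4}. \tag{1}
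$$

Here $Q$ is the pair momentum, $M=\sqrt{Q^2}$, $u$ is an arbitrary flow field, and $\lambda>0$ collects fugacity factors. An event average is understood. The weighted four-volume $\int\lambda\,d^4x$ is finite, and the temperatures lie between a positive freeze-out value and their essential supremum $T_{\max}$. Corrections to the rate are treated in section 4.

### 2.1 Slope of the mass spectrum

Let $\nu(d\beta)$ be the distribution of $\lambda\,d^4x$ over $\beta=1/T$. Integrating Eq. (1) over momenta removes the flow and gives

$$
F(M)\equiv M^{-3/2}\frac{dN}{dM}=4\pi C\int\nu(d\beta)\,\frac{M^{1/2}}{\beta}K_1(\beta M). \tag{2}
$$

We define $T_{\rm eff}$ by a least-squares fit of $a\,e^{-M/T_{\rm eff}}$ to $F$ on $[M_1,M_2]$. The fit may be linear or logarithmic, with any fixed positive weights. Choose $T_1<T_{\rm eff}$.

**Condition (C).** For $T_1<T<T_{\max}$ the four-volume has a density, and $h(T)=T^3|d\nu/dT|$ does not increase with $T$.

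Nothing is assumed about the evolution below $T_1$. Condition (C) holds, for instance, if each fluid element cools ever more slowly in its proper time while its $\lambda T^3V$ does not decrease, $V$ being its volume. Section 4.2 verifies it for several standard evolutions, including Bjorken and Gubser flow.

**Result 1.** Put $\beta_0=1/T_{\max}$ and $\beta_1=1/T_1$. Under (C),

$$
\frac1{T_{\rm eff}}\ge G(M_2),\qquad
G(M)=\frac1{2M}+\frac{\beta_0K_1(\beta_0M)-\beta_1K_1(\beta_1M)}{K_0(\beta_0M)-K_0(\beta_1M)}. \tag{3}
$$

The function $G$ increases with $\beta_0$, so Eq. (3) is a lower bound on $T_{\max}$. It follows from the local inequality $-F'/F\ge G(M)$, which is an equality for constant $h$ and no emission below $T_1$.

For $\beta_0M_2\gg1$ and $(\beta_1-\beta_0)M_2\gg1$, Eq. (3) reduces to $1/T_{\max}\lesssim1/T_{\rm eff}-1/M_2$.

### 2.2 Spectrum in a limited acceptance

Let $\Box=\partial^2/\partial Q_0^2-\nabla_{\vec Q}^2$ act on the pair momentum. Take any smooth window $\varphi\ge0$, not identically zero, with compact support inside the acceptance, and set

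$$
m_k=\int d^4Q\;Z(Q)\,\Box^k\varphi(Q). \tag{4}
$$

No derivative of the data is needed. The number $m_k$ is the mean per event of $\sum_i\Box^k\varphi(Q_i)/\epsilon(Q_i)$ over the excess pairs, where $\epsilon(Q)>0$ is the probability that a pair passes the lepton cuts.

Let $b_n$ be the smallest root of

$$
\det\big(m_{i+j+1}-b\,m_{i+j}\big)_{0\le i,j<n}=0, \tag{5}
$$

and put $T^{(n)}=b_n^{-1/2}$.

**Result 2.** For every flow field, temperature history and window,

$$
\sqrt{m_0/m_1}=T^{(1)}\le T^{(2)}\le\dots\le T_{\max},\qquad T^{(n)}\to T_{\max}. \tag{6}
$$

If the source has exactly $r$ temperatures, the sequence ends at $T^{(r)}=T_{\max}$. No lower bound better than $T^{(n)}$ follows from $m_0,\dots,m_{2n-1}$. The source has a single temperature if and only if $m_0m_2=m_1^2$.

### 2.3 Normalization

Consider one event between two spacelike hypersurfaces $\Sigma_1$ and $\Sigma_2$. Let its energy-momentum tensor $\Theta^{\mu\nu}$ be symmetric, conserved, bounded, piecewise smooth and of bounded support there. We assume:

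- (a) $\Theta^{\mu\nu}$ is a positive semidefinite matrix, so there are no negative pressures.
- (b) The flux $dP^\mu=\Theta^{\mu\nu}d\Sigma_\nu$ through both surfaces is future-directed and causal.

Both hold in kinetic theory without mean fields and in a perfect fluid with $0\le p\le e$, where $e$ is the energy density and $p$ the pressure. Since $\Sigma_1$ may be the thermalization surface, an earlier stage with string tension is allowed.

Let $W$ be the invariant mass of the system. In its rest frame let $P_\perp=\int_{\Sigma_1}|d\vec P_\perp|+\int_{\Sigma_2}|d\vec P_\perp|$. Without initial transverse flow, $P_\perp$ is at most the scalar sum of the final transverse momenta.

**Result 3.** Under (a) and (b),

$$
\int d^4x\,(\det\Theta)^{1/3}\le\Big(\frac{3}{32\pi}\Big)^{1/3}W^{4/3}, \tag{7}
$$

$$
\int d^4x\,(\det\Theta)^{1/3}\le\Big(\frac{W^2P_\perp^2}{8\pi}\Big)^{1/3}. \tag{8}
$$

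For every $0<p\le e$, equality in Eq. (7) is attained by a uniform fireball at rest.

In local equilibrium $(\det\Theta)^{1/3}=e^{1/3}p\equiv D(T)$, which increases with $T$. The four-volume at or above a temperature $T$ is therefore at most the right-hand side of Eq. (7) or (8) divided by $D(T)$. For $\lambda=1$ this bounds $N_{\rm eff}=\int d^4x$ in the single-temperature model of [1].

## 3 Analysis of dilepton spectra

### 3.1 Indium beam data

NA60 quotes $T_{\rm eff}=205\pm12$ MeV for $1.2<M<2.0$ GeV [2]. As in that analysis, we treat the spectrum as momentum integrated. We take $T_1=155$ MeV, so that (C) is required only above the crossover [13].

Suppose $T_{\max}=226$ MeV. Then $\beta_0=4.425$ and $\beta_1=6.452$ GeV$^{-1}$. At $M=2$ GeV the large-argument expansions of $K_0$ and $K_1$ give

- $\beta K_1/K_0=4.668$ GeV$^{-1}$ at $\beta_0$ and $6.697$ GeV$^{-1}$ at $\beta_1$,
- $K_0(\beta_1M)/K_0(\beta_0M)=0.0144$.

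Hence

$$
G=0.25+\frac{4.668-0.0144\times6.697}{1-0.0144}=4.89\ {\rm GeV}^{-1}.
$$

This exceeds $1/T_{\rm eff}=4.878$ GeV$^{-1}$, so Eq. (3) excludes this and every lower $T_{\max}$. The same evaluation for $T_{\rm eff}=193$ and $217$ MeV gives 211 and 241 MeV. Thus

$$
T_{\max}\ge226\pm15\ {\rm MeV}. \tag{9}
$$

The guaranteed distance from the crossover grows from 50 to 71 MeV. For comparison, the relation of [5], calibrated on Au+Au hydrodynamics, would estimate a mean initial temperature of 225 MeV. Equation (9) is a bound on the maximum and holds for every evolution satisfying (C).

### 3.2 Lead beam data

For the equation of state we use values rounded down from the lattice results [13]:

| $T$ (MeV) | $p/T^4$ | $e/T^4$ | $D$ (GeV$^{4/3}$ fm$^{-4}$) |
|---|---|---|---|
| 160 | $\ge0.70$ | $\ge4.5$ | $\ge0.043$ |
| 170 | $\ge0.85$ | $\ge5.5$ | $\ge0.077$ |

A finite baryon density raises $e$ and $p$, which only lowers the ceilings below.

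For Pb+Pb at 158 AGeV one has $W\le3600$ GeV. At 170 MeV, Eq. (7) gives $N_{\rm eff}\le2.3\times10^5$ fm$^4$. The value $3.3\times10^4$ fm$^4$ fitted in [1] is allowed.

### 3.3 Sulfur beam data

A central sulfur nucleus sweeps out about 80 nucleons of a gold or tungsten target. Allowing 90, and omitting the spectators, gives $W\le1050$ GeV at 200 AGeV.

We also take $P_\perp\le500$ GeV, which accommodates 1000 hadrons with a mean transverse momentum of 0.5 GeV. The density $dN_{ch}/d\eta=125$ and rapidity width 1.1 quoted in [1] correspond to only about 350 charged particles.

At $T_{\rm eff}=160$ MeV, in units of $10^4$ fm$^4$:

| Data | $N_{\rm eff}$ fitted in [1] | Ceiling from Eq. (7) | Ceiling from Eq. (8) |
|---|---|---|---|
| CERES, S+Au | 11.2 | 7.7 | 5.2 |
| HELIOS/3, S+W | 5.3 | 7.7 | 5.2 |

The CERES source violates both bounds. Even if the whole gold nucleus is counted ($W=1544$ GeV), Eq. (8) allows only $6.7\times10^4$ fm$^4$. The HELIOS/3 value sits at the ceiling.

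Thus no dynamics obeying (a) and (b) can realize the CERES sulfur fit as an equilibrium source. Keeping $T=160$ MeV would require more than twice the $q\bar q$ rate at the same $e$ and $p$. This makes precise the suspicion raised in [1] about that normalization.

## 4 Discussion of flow and time evolution effects

### 4.1 Flow effects

Flow biases the ordinary slope when the acceptance is limited. For example, a static source observed at small $|\vec Q|/M$ has $dN/dM\propto M^3e^{-M/T}$. At $M=1.5$ GeV, a true temperature of 160 MeV then appears as $T_{\rm eff}=190$ MeV.

**Proof of Result 2.** Since $u^2=1$,

$$
\Box\,e^{-u\cdot Q/T}=T^{-2}e^{-u\cdot Q/T}
$$

for every flow velocity. Inserting Eq. (1) in Eq. (4) and integrating by parts gives

$$
m_k=C\int d^4x\,\lambda\,T^{-2k}\int d^4Q\,\varphi\,e^{-u\cdot Q/T}\equiv\int b^k\,\omega(db),\qquad b=T^{-2}. \tag{10}
$$

The inner integral is strictly positive. Hence $\omega$ is a positive measure with the same support as the distribution of $T^{-2}$ in the source. Flow and acceptance change its weights but not its support. Let $b_-=T_{\max}^{-2}$ and $b_+$ be the ends of that support.

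If the support has at least $n$ points, the matrix $(m_{i+j})$ is positive definite. The Rayleigh–Ritz principle then gives

$$
b_n=\min_{\deg P<n}\frac{\int b\,P(b)^2\,\omega(db)}{\int P(b)^2\,\omega(db)}\ge b_- .
$$

The minimum cannot increase with $n$, which proves the inequalities in Eq. (6). If there are exactly $r$ points, a polynomial vanishing at all except $b_-$ gives $b_r=b_-$.

For convergence, put $L=b_+-b_-$, fix $0<\eta<L$, and let $\omega_\eta=\omega([b_-,b_-+\eta/2])>0$. With $\mathcal T_{n-1}$ the Chebyshev polynomial, choose

$$
P(b)=\mathcal T_{n-1}\Big(1+2\,\frac{b_-+\eta-b}{L-\eta}\Big).
$$

Then $|P|\le1$ on $[b_-+\eta,b_+]$, while $P\ge\mathcal T_{n-1}(1+\eta/L)$ on $[b_-,b_-+\eta/2]$. Splitting the numerator at $b_-+\eta$ gives

$$
0\le b_n-b_-\le\eta+\frac{L\,m_0}{\omega_\eta\,\mathcal T_{n-1}(1+\eta/L)^2}.
$$

The last term vanishes exponentially in $n$, and $\eta$ is arbitrary. Hence $b_n\to b_-$.

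The roots of Eq. (5) are the nodes of the $n$-point Gauss rule for $\omega$. This rule has positive weights and reproduces $m_0,\dots,m_{2n-1}$ [11]. A source of $n$ static cells with these temperatures and suitable volumes therefore has the same moments and maximum temperature $T^{(n)}$. This proves optimality.

Finally, $m_0m_2-m_1^2$ equals $m_0^2$ times the variance of $b$. It vanishes exactly for a single temperature. ∎

**Corrections to the rate.** Suppose the true local rate differs from Eq. (1) by a factor $1+\delta(x,Q)$ with $|\delta|\le\delta_0<1$. The spectrum then changes pointwise by at most $\delta_0Z/(1-\delta_0)$, where $Z$ is now the measured spectrum. Therefore

$$
|\Delta m_k|\le\frac{\delta_0}{1-\delta_0}\int d^4Q\,Z\,|\Box^k\varphi| .
$$

The right-hand side is measurable. It grows quickly with $k$, so only low orders will be useful in practice.

### 4.2 Time evolution effects

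**Proof of Result 1.** Using $K_1'(z)=-K_0(z)-K_1(z)/z$, Eq. (2) gives

$$
-\frac{F'}{F}=\langle\ell\rangle,\qquad \ell(\beta,M)=\frac1{2M}+\beta\,\frac{K_0(\beta M)}{K_1(\beta M)},
$$

where the average has weight $\beta^{-1}K_1(\beta M)\,\nu(d\beta)$. We need two properties.

(i) *$\ell$ increases with $\beta$.* The ratio $K_1(z)/K_0(z)$ is the mean of $\cosh t$ with weight $e^{-z\cosh t}$. Its derivative is minus a variance, so it decreases with $z$.

(ii) *$\ell>\beta$, and $-F'/F$ does not increase with $M$, for any $\nu$.* Use the representation [14]

$$
\sqrt z\,K_1(z)=\sqrt2\,e^{-z}\int_0^\infty dt\,e^{-t}\,t^{1/2}\Big(1+\frac t{2z}\Big)^{1/2}.
$$

The last factor decreases with $z$, which gives $\ell>\beta$. It is also log-convex in $z$. Positive superpositions of log-convex functions are log-convex, so $\ln F$ is convex.

Next we relate the fit to the local slope. At a least-squares minimum the residual is orthogonal to $g(M)$ and $Mg(M)$ for some positive function $g$. If it changed sign only at $M_*$, or nowhere, it could not be orthogonal to $(M-M_*)g$ or to $g$, respectively, unless it vanished at all fitted points. The fit therefore meets $F$ at two masses, and $1/T_{\rm eff}$ is a chord slope of $-\ln F$. By (ii),

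$$
1/T_{\rm eff}\ge-F'(M_2)/F(M_2)>\beta_0 . \tag{11}
$$

This is the familiar bound, and it ensures $T_{\max}>T_1$.

Now impose (C). On $(\beta_0,\beta_1)$ we have $\nu(d\beta)=h\,\beta\,d\beta$, so the weight is $h\,K_1(\beta M)\,d\beta$, with $h$ nondecreasing in $\beta$. Let $\langle\cdot\rangle_0$ denote the average over this interval with weight $K_1(\beta M)\,d\beta$. By (i), Chebyshev's association inequality applies:

$$
2\big(\langle h\ell\rangle_0-\langle h\rangle_0\langle\ell\rangle_0\big)=\big\langle[h(\beta)-h(\beta')][\ell(\beta)-\ell(\beta')]\big\rangle_0\ge0 .
$$

The matter above $T_1$ therefore has mean slope at least $\langle\ell\rangle_0$. Colder matter has $\ell\ge\ell(\beta_1)\ge\langle\ell\rangle_0$. Together these give $-F'/F\ge\langle\ell\rangle_0$.

Since $\int_{\beta_0}^{\beta_1}K_1(\beta M)\,d\beta=[K_0(\beta_0M)-K_0(\beta_1M)]/M$,

$$
\langle\ell\rangle_0=-\partial_M\ln\Big\{M^{-1/2}\big[K_0(\beta_0M)-K_0(\beta_1M)\big]\Big\}=G(M).
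$$

With Eq. (11) this proves Eq. (3). By (i), $G$ increases with $\beta_0$. For constant $h$ and no colder matter, $-F'/F=G$. ∎

**When (C) holds.** Consider a fluid element that cools from its own initial temperature through $T_1$. With $\tau$ its proper time, it contributes

$$
h=\frac{\lambda T^3V}{|dT/d\tau|}
$$

below that initial temperature, and zero above it. This contribution is nonincreasing in $T$ if $T(\tau)$ is convex and $\lambda T^3V$ does not decrease in time. Sums over elements and events preserve the property, so initial profiles and fluctuations are arbitrary.

The quantity $T^3V$ cannot decrease if the element's entropy does not decrease and $s/T^3$ rises with $T$, as it does on the lattice [13]. Growing quark fugacities also help. Three examples follow.

- *Power-law cooling.* The law $T\propto\tau^{-c}$, $V\propto\tau$ satisfies (C) for $0<c\le1/3$. This includes Bjorken flow and both cooling laws of [7].

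- *The evolution of [1].* There $T-110\ {\rm MeV}\propto e^{-t/8\,{\rm fm}}$ is convex and $V\propto e^{t/5\,{\rm fm}}$. Hence $T^3V$ grows for $T<235$ MeV, which covers the initial value of 215 MeV found in [1].

- *Gubser flow* [15]. Here $T^3V$ is constant, and convexity holds on every flow line, as we now check.

Let $\rho$ be the de Sitter time and $y=\tanh\rho$. A flow line has a constant label $a=\cos\theta$, with $-1<y<a\le1$. The Bjorken time obeys $1/\tau_B\propto(a-y)\cosh\rho$. Also $T\propto\tau_B^{-1}\cosh^{-2/3}\rho$ and $d\tau=\tau_B\,d\rho$. Therefore

$$
|dT/d\tau|\propto(1-y^2)^{-2/3}(a-y)(3-ay-2y^2).
$$

Its logarithmic derivative in $y$ is

$$
\frac{4y}{3(1-y^2)}-\frac1{a-y}-\frac{a+4y}{3-ay-2y^2}.
$$

For $y\ge0$ the second term outweighs the first, and the third is negative. For $y<0$ we have $-a-4y\le3|y|$ and $3-ay-2y^2\ge3(1-y^2)$. The third term is then at most $|y|/(1-y^2)$, and the first outweighs it. The cooling rate thus decreases throughout.

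Condition (C) can fail if there is a temperature plateau or a long heating stage above $T_1$. It concerns a single histogram of four-volume against temperature, so any dynamical model can test it directly.

**Corrections.** Let a rapidity cut or a modified rate multiply each cell's mass spectrum by $A(M,x)>0$. Suppose that (C) holds with $A$ included in $\nu$, and that $\langle\partial_M\ln A\rangle\le\gamma$ in the fit range. The proof then gives $-F'/F\ge G(M)-\gamma$. By (ii), $G$ does not increase with $M$, so $1/T_{\rm eff}\ge G(M_2)-\gamma$.

A value $\gamma=0.1$ GeV$^{-1}$ would lower Eq. (9) from 226 to 221 MeV, and the familiar bound from 205 to 201 MeV. We have not evaluated $\gamma$ for next-to-leading-order rates.

## 5 Summary

We have strengthened the inference $T_{\max}>T_{\rm eff}$ and bounded the accompanying normalization.

The main result is Eq. (3). For the rate (1) and any flow obeying the cooling condition (C), it raises the temperature required by the NA60 slope from $205\pm12$ to $226\pm15$ MeV.

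Without (C), Eq. (6) gives optimal lower bounds that hold for any flow and acceptance and converge to $T_{\max}$. Applying it needs multi-differential pair data, which we have not analyzed. Finitely many measurements cannot bound $T_{\max}$ from above, because a sufficiently small hot spot changes them arbitrarily little.

The normalization is limited by conservation laws through Eqs. (7) and (8). The lead beam fit of [1] passes this test, while the CERES sulfur fit does not.

## Appendix A: Bound on the four-volume

### A.1 Proof of the inequalities

We follow Serre's optimal-transport argument [12], with a target set adapted to the light cone. Put $f=(\det\Theta)^{1/3}$ and $I=\int f\,d^4x$, and assume $I>0$. Let $K$ be a compact convex set of covectors with volume $|K|>0$.

By the theorems of Brenier and McCann [16], there is a convex function $\psi$ on $\mathbb R^4$, with gradient in $K$, that transports $f/I$ to the uniform distribution on $K$. Its pointwise (Alexandrov) Hessian satisfies

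$$
\det D^2\psi=|K|f/I
$$

almost everywhere on $\{f>0\}$. The mollified functions $\psi_\varepsilon$ are smooth and convex and have gradients in $K$. Their Hessians converge to $D^2\psi$ almost everywhere.

For positive semidefinite $4\times4$ matrices, the arithmetic-geometric mean inequality gives ${\rm tr}(AB)\ge4(\det A\det B)^{1/4}$. By (a) and Fatou's lemma,

$$
\liminf_{\varepsilon\to0}\int d^4x\,\Theta^{\mu\nu}\partial_\mu\partial_\nu\psi_\varepsilon\ge4\int d^4x\,\Big(f^3\,\frac{|K|f}{I}\Big)^{1/4}=4I^{3/4}|K|^{1/4}.
$$

By conservation, the integral on the left equals

$$
\int_{\Sigma_2}\partial_\mu\psi_\varepsilon\,dP^\mu-\int_{\Sigma_1}\partial_\mu\psi_\varepsilon\,dP^\mu .
$$

If $B$ is an upper bound for this expression, then

$$
I^3\le\frac{B^4}{256\,|K|}. \tag{12}
$$

Work in the rest frame, where $\int dP^0=W$ on each surface.

For Eq. (7), take $K=\{|\xi_0|+|\vec\xi|\le1\}$, which has $|K|=2\pi/3$. By (b), $|\xi_\mu dP^\mu|\le dP^0$, so $B=2W$. Equation (12) becomes $I^3\le3W^4/32\pi$.

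For Eq. (8), take $K=\{|\xi_0|+|\xi_3|\le1,\ |\vec\xi_\perp|\le\kappa\}$. Then $|K|=2\pi\kappa^2$ and $B=2W+\kappa P_\perp$. Choosing $\kappa=2W/P_\perp$ gives $I^3\le W^2P_\perp^2/8\pi$. ∎

### A.2 Saturation

Let $w=p/e$, and fill the region $r<R-w|t|$ with uniform fluid at rest. For $t>0$, let its receding surface emit radial massless particles with $\Theta^{00}=\Theta^{0r}=\Theta^{rr}=q$ at the surface. For $t<0$ use the time-reversed configuration.

Continuity of the energy and momentum fluxes across the surface requires $we=q(1+w)$ and $p=q(1+w)$. Both hold for $q=p/(1+w)$. The tensor is thus conserved and satisfies (a) and (b). Its determinant vanishes outside the fluid.

At $t=0$ all the energy is in the fluid, so $W=4\pi eR^3/3$. The fluid occupies the four-volume $2\pi R^4/3w$. Therefore

$$
I=e^{1/3}p\,\frac{2\pi R^4}{3w}=\frac{2\pi}3\,(eR^3)^{4/3}=\Big(\frac3{32\pi}\Big)^{1/3}W^{4/3}.
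$$

The constant in Eq. (7) therefore cannot be improved under (a) and (b), whatever the equation of state.
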